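# A short proof of Mayer's theorem on the incompatibility of non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that in a "spread" of nearby positive Morse functions, at most one sign pattern of the Laplacian at the critical points can fail to be realised by a conformal scalar curvature of controlled energy. We give a short proof, with an energy bound at a one-bubble level. We use a single critical point at which two sign patterns differ. If neither function were realised, an isomorphism between nonzero relative homology groups at that level would factor through zero.

## 1. Statement and previous work

As in [1, §2], let $(M,g_0)$ be a closed connected manifold of dimension $n\ge5$ with positive Yamabe invariant. Put
$$L=-\tfrac{4(n-1)}{n-2}\Delta+R_{g_0},\qquad \|u\|^2=\int_M uLu,\qquad 2^*=\tfrac{2n}{n-2}.$$
Then $\|\cdot\|$ is an equivalent Hilbert norm on $W^{1,2}(M)$. For a smooth function $K>0$ and $2<q\le2^*$, set
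$$J_{K,q}(u)=\frac{\|u\|^2}{\left(\int_M Ku_+^q\right)^{2/q}},\qquad J_K=J_{K,2^*}.$$
We say that $K$ *has a solution of energy at most $\Lambda$* if $J_K$ has a positive critical point $u$ with $J_K(u)\le\Lambda$. A constant multiple of $u^{4/(n-2)}g_0$ then has scalar curvature $K$.

Call $K$ *admissible* if it is a smooth positive Morse function with $\Delta K\ne0$ at every critical point. Write
$$C_-(K)=\{\nabla K=0,\ \Delta K<0\},\qquad E_K(A)=c_n\Big(\sum_{x\in A}K(x)^{-\frac{n-2}{2}}\Big)^{2/n},$$
where $c_n$ is the Yamabe constant of the round sphere. The letter $A$ always denotes a nonempty finite set.

Fix a finite or infinite list of strips $I_i=[\underline k_i,\overline k_i]$ with
$$0<\underline k_1\le\overline k_1<\underline k_2\le\overline k_2<\cdots.$$
A family $\mathcal M$ of admissible functions is a *spread* if the following two conditions hold.

- For each $K\in\mathcal M$, the critical points other than local minima are labelled $1,\dots,m$. We identify these points with their labels.
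- There is an injective map $A\mapsto i(A)$, defined on the nonempty subsets of $\{1,\dots,m\}$, such that $E_K(A)\in I_{i(A)}$ for all $K\in\mathcal M$.

Every spread in the sense of [1, Definition 1.2] has these properties. That definition also fixes the Morse indices and orders the labels, which we do not need.

Since $\Delta K>0$ at a local minimum, $C_-(K)$ is a subset of $\{1,\dots,m\}$. Two functions in $\mathcal M$ belong to the same *class* if these subsets agree.

**Theorem 1** (Mayer [1, Theorem 1.5]). *Let $\mathcal M$ be a spread, let $0<\underline\kappa<1<\overline\kappa$, and put $\rho=\overline\kappa/\underline\kappa$. Suppose that*
$$\rho\,\overline k_i<\underline k_{i+1}\quad\text{for all consecutive strips},\tag{1}$$
$$\overline\kappa^{-\frac n{n-2}}K<K'<\underline\kappa^{-\frac n{n-2}}K\quad\text{for all }K,K'\in\mathcal M.\tag{2}$$
*Then at most one class contains a function that has no solution of energy at most $\rho\sup_i\overline k_i$.*

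### The known proof

The only earlier proof I know is Mayer's. Its analytic input is the description of subcritical blow-up by Malchiodi and Mayer [2, 3], recalled in §2. From there it proceeds as follows.

1. It orders the classes by their highest blow-up level $E_K(C_-(K))$ and selects the highest class in which existence fails [1, §3.1].
2. It develops a deformation scheme for entire sublevel sets, using neighbourhoods of the unstable manifolds of all the subcritical solutions up to that level [1, Proposition 3.4].
3. It proves the results on nested homotopy equivalences on which this scheme rests [1, §6.1].
4. It verifies the hypotheses of the scheme at the top, generally multi-bubble, solution [1, §4].

### What is new

We start from the same analytic input and replace these four steps by one chain of inclusions of pairs, formula (6) below. Relative homology ignores the critical points outside the energy window considered. So there is no need to work at the top level, and a one-bubble level suffices. This gives the following statement about two functions.

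**Theorem 2.** *Let $K,K'$ be admissible, and let $0<\alpha<\beta$ satisfy*
$$\alpha<(K/K')^{\frac{n-2}{n}}<\beta\quad\text{on }M.\tag{3}$$
*Put $\rho=\beta/\alpha$. Let $x\in C_-(K)$ and $c=E_K(\{x\})$, and assume:*

*(i) the only $A\subseteq C_-(K)$ with $E_K(A)\in[c/\rho,\rho c]$ is $A=\{x\}$;*

*(ii) no $A\subseteq C_-(K')$ has $E_{K'}(A)\in[\alpha c,\beta c]$.*

*Then $K$ has a solution of energy at most $\rho c$, or $K'$ has a solution of energy at most $\beta c$.*

Theorem 2 assumes nothing about levels outside the two windows, and the two functions need not have the same Morse structure. It implies Theorem 1 with the energy bound lowered to a one-bubble strip.

The proof also needs less of the analytic input. The existence, uniqueness and nondegeneracy of multi-bubble solutions are not used. Neither is the bubble decomposition around a nonzero weak limit.

Interleaving the sublevel sets of two nearby functionals is a classical device. It goes back to Marino and Prodi [6], and it underlies the stability of essential values [7] and of persistence diagrams [8]. Sublevel sets for different curvature functions are also compared in [4, Proposition 3.1]. The instance we need is proved in full below.

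## 2. Background results

We use textbook Morse theory and the Malchiodi–Mayer theorem. Both concern a single function $K$, and both are also taken as known in [1].

### Morse theory

Let $2<q<2^*$, and regard $F=J_{K,q}$ as a function on
$$X=\{u\in W^{1,2}(M):\|u\|=1,\ u_+\not\equiv0\}.$$
Its critical points are the solutions in $X$ of
$$Lu=F(u)^{q/2}Ku_+^{q-1}.\tag{4}$$
Testing with $u_-$ shows that they are nonnegative. They are therefore smooth and positive, by elliptic regularity and the maximum principle.

Write $F^a=\{u\in X:F(u)\le a\}$, and let $H_*$ be integral singular homology. For $0<a<b$ we have the two basic facts of Morse theory [5, Chapter I, §§3–4].

**(M1)** If $F$ has no critical value in $[a,b]$, then $F^a$ is a deformation retract of $F^b$.

**(M2)** If $F^{-1}([a,b])$ contains exactly one critical point, which is nondegenerate and has value in $(a,b)$, then $H_*(F^b,F^a)\ne0$.

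The usual hypotheses of completeness, Palais–Smale compactness and finite index hold here. Indeed, $F$ is an increasing reparametrisation of the negative values of the $C^2$ function $f(u)=-\int Ku_+^q$ on the complete unit sphere. The gradient of $f$ on the sphere is
$$\nabla f(u)=q\big(|f(u)|\,u-L^{-1}(Ku_+^{q-1})\big).$$
Since $q<2^*$, the last term is a compact map of $u$. Thus $f$ satisfies the Palais–Smale condition at negative levels. At a critical point with $f<0$, the Hessian is a positive multiple of the identity plus a compact operator, so it has finite index.

### Subcritical blow-up

The following is part of [2, Theorem 1 and Remark 1.1] and [3, Theorem 1]. A combined statement, including the limiting energies, is [4, Theorem 3].

**Theorem** (Malchiodi–Mayer). *Let $K$ be admissible.*

**(B1)** *Let $q_k\uparrow2^*$ with $q_k<2^*$. Let $u_k\in X$ be critical points of $J_{K,q_k}$ with bounded energies and $u_k\rightharpoonup0$. Then, along a subsequence, $u_k$ develops exactly one bubble at each point of some $A\subseteq C_-(K)$ and none elsewhere, and $J_{K,q_k}(u_k)\to E_K(A)$.*

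**(B2)** *Let $x\in C_-(K)$. For $q<2^*$ close to $2^*$ there is a nondegenerate critical point $z_q\in X$ of $J_{K,q}$, with $J_{K,q}(z_q)\to E_K(\{x\})$ as $q\uparrow2^*$. It is the unique one-bubble solution at $x$: if $A=\{x\}$ in (B1), then $u_k=z_{q_k}$ for large $k$ along that subsequence.*

## 3. Proof of Theorem 2

We first recall why the absence of solutions forces a zero weak limit. This observation also appears in [1, Lemma 2.1]. Here is a direct proof.

**Lemma.** *Suppose $K$ has no solution of energy at most $\Lambda$. Let $q_k\uparrow2^*$, and let $u_k\in X$ be critical points of $J_{K,q_k}$ whose energies tend to $e\in(0,\Lambda]$. Then $u_k\rightharpoonup0$.*

*Proof.* Otherwise a subsequence converges weakly and almost everywhere to some $u\ge0$ with $0<\|u\|\le1$. The functions $u_k^{q_k-1}\le1+u_k^{2^*-1}$ are bounded in $L^{2^*/(2^*-1)}$, so they converge weakly to their pointwise limit $u^{2^*-1}$. Passing to the limit in (4) gives
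$$Lu=e^{2^*/2}Ku^{2^*-1}.$$
Hence $u$ is a critical point of $J_K$. It is smooth and positive by Trudinger's regularity theorem [9] and the maximum principle. Testing the equation with $u$ gives $\|u\|^2=e^{2^*/2}\int Ku^{2^*}$. Therefore
$$J_K(u)=e\,\|u\|^{4/n}\le\Lambda,$$
a contradiction. ∎

Suppose now that $K$ has no solution of energy at most $\rho c$, and that $K'$ has none of energy at most $\beta c$. Let $z_q$ be the one-bubble solution for $K$ at $x$ given by (B2). Choose numbers
$$0<s_q<J_{K,q}(z_q)<t_q\qquad\text{with }s_q,t_q\to c\text{ as }q\uparrow2^*.$$

**Step 1.** *For $q$ close enough to $2^*$:*

*(a) $z_q$ is the only critical point of $J_{K,q}$ with value in $[s_q/\rho,\rho t_q]$;*

*(b) $J_{K',q}$ has no critical value in $[\alpha s_q,\beta t_q]$.*

If (a) fails along a sequence $q_k\uparrow2^*$, we obtain critical points $u_k\ne z_{q_k}$ whose energies, along a subsequence, tend to some $e\in[c/\rho,\rho c]$. The Lemma gives $u_k\rightharpoonup0$. By (B1), a further subsequence blows up at a set $A\subseteq C_-(K)$ with $E_K(A)=e$. Hypothesis (i) forces $A=\{x\}$. Then $u_k=z_{q_k}$ for large $k$ by (B2), a contradiction.

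If (b) fails along a sequence, the Lemma and (B1), applied to $K'$, give a set $A\subseteq C_-(K')$ with $E_{K'}(A)\in[\alpha c,\beta c]$. This contradicts (ii).

**Step 2.** Since $M$ is compact and $2/2^*=(n-2)/n$, condition (3) gives $\alpha<(K/K')^{2/q}<\beta$ for $q$ close to $2^*$. Fix such a $q$ for which (a) and (b) also hold. Write $F=J_{K,q}$, $G=J_{K',q}$, $s=s_q$ and $t=t_q$. Then
$$\alpha F\le G\le\beta F\quad\text{on }X.\tag{5}$$
Consequently $F^r\subseteq G^{\beta r}\subseteq F^{\rho r}$ for every $r>0$. Taking $r=t$ and $r=s/\rho$ gives inclusions of pairs
$$(F^{t},F^{s/\rho})\ \subseteq\ (G^{\beta t},G^{\alpha s})\ \subseteq\ (F^{\rho t},F^{s}).\tag{6}$$

Consider the induced maps in homology.

- **The composite is an isomorphism.** By (a), $F$ has no critical value in $[s/\rho,s]$ or in $[t,\rho t]$. By (M1), both $F^{s/\rho}\subseteq F^s$ and $F^t\subseteq F^{\rho t}$ are homotopy equivalences. The claim follows from the exact sequences of the pairs and the five lemma.
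- **The last group is nonzero.** This follows from (a) and (M2), since $z_q$ is nondegenerate.
- **The middle group is zero.** This follows from (b) and (M1).

An isomorphism onto a nonzero group cannot factor through zero. This contradiction proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $K,K'\in\mathcal M$ belong to different classes. After exchanging them if necessary, choose a label $j\in C_-(K)\setminus C_-(K')$. Put
$$c=E_K(\{j\}),\qquad\alpha=\underline\kappa,\qquad\beta=\overline\kappa.$$
Then (2) gives (3).

If $A\ne\{j\}$, the numbers $E_K(A)$ and $E_{K'}(A)$ lie in a different strip from $c$. By (1), they lie outside $[c/\rho,\rho c]$. This proves (i). It also proves (ii), because $\{j\}$ is not a subset of $C_-(K')$, and because $\alpha<1<\beta$ gives $[\alpha c,\beta c]\subseteq[c/\rho,\rho c]$.

By Theorem 2, at least one of $K$ and $K'$ has a solution of energy at most
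$$\rho c\ \le\ \rho\,\overline k_{i(\{j\})}\ \le\ \rho\sup_i\overline k_i.$$
Hence two different classes cannot both contain a function without such a solution. ∎

Since $c\le E_K(C_-(K))$, this also gives the version in [1, Proposition 4.2], in which the bound involves only the strips that contain the top levels of the classes.

## References

[1] M. Mayer, *Prescribing Morse scalar curvatures: incompatibility of non existence*, Nonlinear Anal., article 113440, doi:10.1016/j.na.2023.113440; arXiv:2106.09294.

[2] A. Malchiodi and M. Mayer, *Prescribing Morse scalar curvatures: blow-up analysis*, Int. Math. Res. Not. 2021, no. 16, 12532–12612; arXiv:1812.09457.

[3] A. Malchiodi and M. Mayer, *Prescribing Morse scalar curvatures: subcritical blowing-up solutions*, J. Differential Equations 268 (2020), 2089–2124; arXiv:1812.09461.

[4] A. Malchiodi and M. Mayer, *Prescribing Morse scalar curvatures: pinching and Morse theory*, Comm. Pure Appl. Math. 76 (2023), 406–450; arXiv:1909.03190.

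[5] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.

[6] A. Marino and G. Prodi, *Metodi perturbativi nella teoria di Morse*, Boll. Un. Mat. Ital. (4) 11 (1975), suppl., 1–32.

[7] M. Degiovanni and S. Lancelotti, *Perturbations of critical values in nonsmooth critical point theory*, Serdica Math. J. 22 (1996), 427–450.

[8] D. Cohen-Steiner, H. Edelsbrunner and J. Harer, *Stability of persistence diagrams*, Discrete Comput. Geom. 37 (2007), 103–120.

[9] N. S. Trudinger, *Remarks concerning the conformal deformation of Riemannian structures on compact manifolds*, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 265–274.

Statement numbers in [1]–[4] refer to the arXiv versions.
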